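\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathcal S}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Speedup on Grids]{Constant-Time Speedup on Grids without Common Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on square toroidal grids whose vertices know only the cyclic order of their edges, every locally checkable problem solvable in $o(\log^*n)$ rounds is solvable in $O(1)$ rounds. In dimension $d$, when the vertices share only a handedness, the same holds for $o((\log^*n)^{1/(d-1)})$ rounds. The corresponding question for grids with no shared information remains open.
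\end{abstract}

\section{Introduction}
Naor and Stockmeyer \cite{NS} introduced locally checkable labeling problems (LCLs) and asked which of them a distributed algorithm can solve in a constant number of rounds. Their Ramsey argument turns a sufficiently fast algorithm into one that only compares identifiers. Chang and Pettie \cite{CP} made the argument quantitative: an algorithm can be sped up to constant time whenever each vertex sees $o(\log^*n)$ other vertices. On $d$-dimensional grids this covers running times $o((\log^*n)^{1/d})$. The natural threshold is $\log^*n$, the complexity of proper coloring \cite{Li}. On general graphs of bounded degree there are LCLs of complexity strictly between $\omega(1)$ and $o(\log^*n)$ \cite{BHKLOS}, so a speedup up to this threshold has to use the geometry of the graph.

LCLs on grids were studied systematically in \cite{Grids}, and their connections with finitary factors and descriptive combinatorics are developed in \cite{GR}. An argument of Suomela, recorded in \cite{CP}, gives a speedup from $o(\log^*n)$ for problems without inputs. Grunau, Rozho\v{n} and Brandt \cite[Theorem 5.1]{GRB} extended it to all LCLs on \emph{oriented} grids, in which all vertices agree on the names and the directions of the axes. These proofs give each coordinate hyperplane an identifier and name a vertex by the $d$ hyperplanes through it. A ball of radius $T$ then involves $O(T)$ identifiers rather than $\Theta(T^d)$. The orientation is needed to order the hyperplanes, and \cite{GRB} leaves open whether the theorem holds without it.

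Here we treat grids on which the vertices agree on the axes only up to a group $P$ of signed permutation matrices. We call these \emph{$P$-grids}. The trivial group gives oriented grids, and the full group gives unoriented grids. Put
$$ \kappa(P)=\min\{\rank(p-I)\colon p\in P,\ p\neq I\}, $$
with $\kappa(P)=d$ when $P$ is trivial.

\begin{theorem}\label{thm:main}
Let $e=d+1-\kappa(P)$. If an LCL, possibly with inputs, can be solved on $d$-dimensional $P$-grids by a deterministic or randomized algorithm in $o((\log^*n)^{1/e})$ rounds, then it can be solved on them deterministically in $O(1)$ rounds.
\end{theorem}

An orthogonal matrix $p$ with $\rank(p-I)=1$ is a reflection. So $\kappa(P)\geq2$ when all elements of $P$ have determinant $1$, and we obtain the following cases.

\begin{corollary}\label{cor:main}
An LCL is solvable in $O(1)$ rounds in each of these situations.
\begin{enumerate}
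\item The dimension is $2$, each vertex knows the counterclockwise cyclic order of its four edges, and the LCL is solvable in $o(\log^*n)$ rounds.
\item The group $P$ acts freely on $\Z^d\setminus\{0\}$, for example $P=\{I,-I\}$, and the LCL is solvable on $P$-grids in $o(\log^*n)$ rounds.
\item The dimension is $d\geq2$, the vertices agree only on which frames are right-handed, and the LCL is solvable in $o((\log^*n)^{1/(d-1)})$ rounds.
\end{enumerate}
\end{corollary}

Thus in the plane the full gap needs neither names nor directions for the axes. We do not settle the question for completely unoriented grids. When $P$ contains a reflection, Theorem~\ref{thm:main} gives only the known exponent $1/d$, and Proposition~\ref{prop:glide} shows that our method cannot do better in the plane.

Section~\ref{sec:2} contains the definitions. In Section~\ref{sec:3} we study the symmetries of a linear order on $\Z^d$ and construct coordinates that respect them. In Section~\ref{sec:4} we patch these coordinates together with markers and prove Theorem~\ref{thm:main}. Reflections are discussed in Section~\ref{sec:5}.

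\section{Preliminaries\label{sec:2}}
Fix $d\geq1$ and a group $P$ of $d\times d$ signed permutation matrices, and write $\kappa=\kappa(P)$ and $e=d+1-\kappa$. Let $e_1,\dots,e_d$ be the standard basis, $\langle\cdot,\cdot\rangle$ the standard inner product, and $\|\cdot\|$ the supremum norm. We write $[m]=\{1,\dots,m\}$ and $Q_R=\{x\in\Z^d\colon\|x\|\leq R\}$. A set $v+Q_R$ is a \emph{box of radius $R$}.

Let $\Gamma$ be the group of maps $g(x)=px+v$ with $p\in P$ and $v\in\Z^d$. We call $\bar g=p$ the \emph{linear part} of $g$, and we identify $\Z^d$ with the group of translations. Elements of $\Gamma$ preserve distances in both the supremum norm and the Euclidean norm.

A \emph{$P$-grid} is a torus $(\Z/s\Z)^d$, with $s\geq3$ and $n=s^d$ vertices, together with an arbitrary \emph{frame} $p_v\in P$ at each vertex $v$. The vertex $v$ gives the name $\pm e_i$ to its edge towards $v\pm p_ve_i$. It knows these names, but not $p_v$. An \emph{instance} consists of a $P$-grid, distinct identifiers $\operatorname{id}(v)\in[n^c]$ for a fixed integer $c\geq1$, and arbitrary inputs $\operatorname{in}(v)$ from a finite set $\Sigma$. The \emph{view of radius $T$} of $v$ is the function
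$$ x\longmapsto\bigl(\operatorname{id}(v+p_vx),\ \operatorname{in}(v+p_vx),\ p_v^{-1}p_{v+p_vx}\bigr),\qquad x\in Q_T. $$

In a \emph{$T$-round algorithm}, each vertex computes an output in a finite set $\Omega$ from $n$ and its view of radius $T=T(n)$. Up to a constant factor in the number of rounds, this is the LOCAL model. In a \emph{randomized} algorithm the vertices also carry independent random strings, which are included in the views, and the output must be correct with probability at least $1-1/n$ on every instance.

An \emph{LCL} is specified by $\Sigma$, $\Omega$, a radius $r\geq1$, and a set of allowed functions $Q_r\to\Sigma\times P\times\Omega$. An output labeling is \emph{correct at $v$} if
$$ x\longmapsto\bigl(\operatorname{in}(v+p_vx),\ p_v^{-1}p_{v+p_vx},\ \operatorname{out}(v+p_vx)\bigr),\qquad x\in Q_r, $$
is allowed. It is \emph{correct} if it is correct at every vertex. Labels on edges or half-edges are included, since a vertex can list them by the names of its edges.

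If $d=2$ and $P$ is the group of rotations, the names at a vertex amount to the counterclockwise order of its edges with an arbitrary first edge. If $P$ consists of all signed permutation matrices of determinant $1$, they amount to an arbitrary right-handed frame. These are the settings of Corollary~\ref{cor:main}(1) and (3).

Let $X$ be the space of linear orders on $\Z^d$, with the product topology. It is compact and zero-dimensional, and membership in a clopen set depends on the restriction of the order to a finite set. The group $\Gamma$ acts continuously on $X$: the point $gx$ precedes $gy$ in $g\xi$ exactly when $x$ precedes $y$ in $\xi$.

We use the following consequence of the Erd\H{o}s--Rado bound for Ramsey numbers.

\begin{theorem}[\cite{ER}]\label{thm:ramsey}
There is an absolute constant $c_0$ with the following property. If $m\geq1$, $K\geq2$ and $\log^*N\geq c_0(m+\log^*K)$, then for every coloring of the $m$-element subsets of $[N]$ with $K$ colors there is a set $Y\subseteq[N]$ of size $2m$ all of whose $m$-element subsets have the same color.
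\end{theorem}

\section{Symmetries of a Linear Order\label{sec:3}}
An algorithm that only compares identifiers must respect every symmetry of their order. We therefore need coordinates that are invariant under the stabilizer of a given $\xi\in X$. The first lemma is closely related to the local indicability of amenable left-orderable groups \cite{Mo}. In our setting it has a short direct proof.

\begin{lemma}\label{lem:fixed}
Let $H$ be a nontrivial subgroup of $\Gamma$ that preserves a linear order $\prec$ on $\Z^d$, and let $\Lambda=H\cap\Z^d$. Then the real span of $\Lambda$ contains a nonzero vector fixed by $\bar h$ for every $h\in H$.
\end{lemma}

\begin{proof}
The subgroup $\Lambda$ is normal and of finite index in $H$. An order-preserving bijection of finite order is the identity, so $H$ is infinite and $\Lambda\neq\{0\}$. Let $O$ be the $H$-orbit of the origin.

Fix $y\in O$. The set $\Lambda_y=\{t\in\Lambda\colon y\prec y+t\}$ is closed under addition, omits $0$, and contains exactly one of $t$ and $-t$ for each nonzero $t\in\Lambda$. If $0$ were a convex combination of points of $\Lambda_y$, it would be a rational one, and clearing denominators would give $0\in\Lambda_y$. So there is a unit vector $w_y$ in the span of $\Lambda$ with $\langle t,w_y\rangle\geq0$ for all $t\in\Lambda_y$. It follows that
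\begin{equation}\label{eq:w}
t\in\Lambda\ \text{ and }\ \langle t,w_y\rangle>0\quad\Longrightarrow\quad y\prec y+t.
\end{equation}
For distinct unit vectors $w,w'$ in the span of $\Lambda$, some $t\in\Lambda$ satisfies $\langle t,w\rangle>0>\langle t,w'\rangle$, because these inequalities define a nonempty open cone. Hence \eqref{eq:w} determines $w_y$. Since $h(y+t)=hy+\bar ht$ and $\bar h\Lambda=\Lambda$, we get $w_{hy}=\bar hw_y$ for $h\in H$. It remains to show that $w_y$ does not depend on $y$.

The set $O$ is a finite union of $\Lambda$-orbits, so at least one of them is cofinal in $(O,\prec)$. The group $H$ permutes these orbits transitively and preserves $\prec$, so all of them are cofinal. In the same way, all of them are coinitial.

Suppose $w_y\neq w_z$, and take $t\in\Lambda$ with $\langle t,w_y\rangle>0>\langle t,w_z\rangle$. By \eqref{eq:w}, the sequence $(y+kt)_{k\in\Z}$ is increasing, and it is cofinal and coinitial in $y+\Lambda$. It is therefore cofinal and coinitial in $O$. Choose $j$ with $y+jt\prec z$. Then for all $k>0$,
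$$ y+(j+k)t\prec z+kt\prec z, $$
which contradicts cofinality.
\end{proof}

For a subgroup $J$ of $P$, let $\Fix(J)\subseteq\R^d$ be its space of fixed vectors. Define
$$ \mathcal W=\{\R^d\}\cup\{\Fix(J)^\perp\colon \{I\}\neq J\leq P\}. $$
This is a finite $P$-invariant family of rational subspaces, each of dimension at least $\kappa$. A \emph{layer} is a set $(x+W)\cap\Z^d$ with $x\in\Z^d$ and $W\in\mathcal W$. A \emph{stack} on a set $A\subseteq\Z^d$ consists of
\begin{enumerate}
\item a partition of $A$ into layers;
\item a linear order on these layers;
\item a frame $f_L\in P$ for each layer $L$ of the partition.
\end{enumerate}
An element $g\in\Gamma$ carries a stack on $A$ to a stack on $gA$, by transporting the layers and their order and giving $gL$ the frame $\bar gf_L$.

\begin{lemma}\label{lem:stack}
If $H\leq\Gamma$ preserves a linear order on $\Z^d$, then there is an $H$-invariant stack on $\Z^d$.
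\end{lemma}

\begin{proof}
We prove the following statement by induction on $\dim W$. Let $A=(x+W)\cap\Z^d$ be a layer, and let $G\leq H$ be a subgroup that preserves $A$ and whose linear parts fix $W^\perp$ pointwise. Then $A$ has a $G$-invariant stack. The lemma is the case $W=\R^d$, $G=H$.

If $G$ consists of translations, take the single layer $A$ with frame $I$.

Otherwise let $J$ be the group of linear parts of $G$, and let $V=\Fix(J)$. Then $V\supseteq W^\perp$. The translations in $G$ lie in $W$, so $V\cap W\neq\{0\}$ by Lemma~\ref{lem:fixed}. Thus $W'=V^\perp$ is a proper subspace of $W$, and $W'\in\mathcal W$.

Let $\pi$ be the orthogonal projection onto $V$. Its fibers in $A$ are the layers $(y+W')\cap\Z^d$ with $y\in A$. Order them by comparing their $\pi$-values lexicographically in $\R^d$. For $g\in G$ we have $\pi(gy)=\pi(y)+\pi(g0)$, so $G$ permutes the fibers and preserves their order.

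Choose one fiber $A'$ from each $G$-orbit of fibers. The linear parts of its stabilizer $G'$ fix $V=(W')^\perp$ pointwise, so by induction $A'$ has a $G'$-invariant stack. For $g\in G$, put the image of this stack on $gA'$. By $G'$-invariance, the result depends only on the fiber $gA'$. Finally, order all the layers obtained first by their fibers and then within each fiber. This is a $G$-invariant stack on $A$.
\end{proof}

\begin{lemma}\label{lem:count}
There is a constant $C_1=C_1(d,P)$ such that, for every stack on $\Z^d$ and every integer $R\geq1$, a box of radius $R$ meets at most $C_1R^{d-\kappa}$ layers.
\end{lemma}

\begin{proof}
Choose an integer $b$ such that every $W\in\mathcal W$ contains $\kappa$ linearly independent integer vectors of norm at most $b$. Suppose a layer meets $v+Q_R$ at $y$. Adding to $y$ the combinations of these vectors with coefficients in $\{0,\dots,R-1\}$ gives $R^\kappa$ points of the layer in $v+Q_{(1+\kappa b)R}$. The layers are disjoint, so at most $(2(1+\kappa b)R+1)^d/R^\kappa$ of them meet $v+Q_R$.
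\end{proof}

\section{The Speedup\label{sec:4}}
We first use the order of the identifiers to give the vertices new names built from few symbols. We then apply Ramsey's theorem to the symbols.

\subsection{Markers and symbols}
The next lemma uses a greedy clopen marker construction, as in Krieger \cite{Kr} and Gao and Jackson \cite{GJ}. Markers related by a local symmetry are allowed to be close to each other, and a packing argument bounds the number of unrelated ones. A similar device appears in the equivariant covers of Bartels \cite{Ba}.

\begin{lemma}\label{lem:marker}
For every integer $R\geq1$ there are integers $M,D$ and a rule that assigns to each $\xi\in X$ and $u\in\Z^d$ a tag $\tau_\xi(u)\in[M]$ and a stack $\St_\xi(u)$ on $\Z^d$, such that:
\begin{enumerate}
\item if $\|u-v\|\leq2R$ and $\tau_\xi(u)=\tau_\xi(v)$, then $\St_\xi(u)=\St_\xi(v)$;
\item $\tau_\xi$ takes at most $4^d$ values on each box of radius $R$;
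\item $\tau_{g\xi}(gu)=\tau_\xi(u)$ and $\St_{g\xi}(gu)=g\St_\xi(u)$ for all $g\in\Gamma$;
\item $\tau_\xi(u)$ and $\St_\xi(u)$ depend only on the restriction of $\xi$ to $u+Q_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $E=\{g\in\Gamma\colon\|g0\|\leq4R\}$ is finite. Let $\eta\in X$ have stabilizer $H$. By Lemma~\ref{lem:stack} there is an $H$-invariant stack. Since no element of $E\setminus H$ fixes $\eta$, there is also a clopen neighborhood $U$ of $\eta$ with $gU\cap U=\varnothing$ for all $g\in E\setminus H$. By compactness we obtain a clopen cover $U_1,\dots,U_M$ of $X$ and stacks $\St_1,\dots,\St_M$ such that
\begin{equation}\label{eq:cover}
g\in E\ \text{ and }\ gU_k\cap U_k\neq\varnothing\quad\Longrightarrow\quad g\St_k=\St_k.
\end{equation}

Fix $\xi\in X$. By induction on $k$, call $g\in\Gamma$ a \emph{$k$-marker} if $g^{-1}\xi\in U_k$ and no $j$-marker $h$ with $j<k$ satisfies $\|h0-g0\|\leq R$. The \emph{position} of a marker $g$ is $g0$.

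Every $u\in\Z^d$ is within distance $R$ of the position of a marker. Indeed, let $g$ be the translation by $u$ and choose $k$ with $g^{-1}\xi\in U_k$. Either $g$ is a $k$-marker, or an earlier marker within distance $R$ of $u$ prevents this. Let $\tau_\xi(u)$ be the least $k$ for which some $k$-marker $g$ satisfies $\|g0-u\|\leq R$, and put $\St_\xi(u)=g\St_k$.

Suppose $g$ and $h$ are $k$-markers with $\|g0-h0\|\leq4R$. Then $g^{-1}h$ lies in $E$ and sends $h^{-1}\xi\in U_k$ to $g^{-1}\xi\in U_k$. By \eqref{eq:cover}, $g\St_k=h\St_k$. This shows that $\St_\xi(u)$ is well defined, and it proves (1).

For (2), choose for each tag on $v+Q_R$ a marker that produces it. The positions of these markers lie in $v+Q_{2R}$ and are pairwise more than $R$ apart. The box $v+Q_{2R}$ is a union of $4^d$ sets of diameter at most $R$, so there are at most $4^d$ such positions.

For $\gamma\in\Gamma$, the $k$-markers of $\gamma\xi$ are the elements $\gamma g$ where $g$ is a $k$-marker of $\xi$. This gives (3).

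Finally, choose $\rho$ such that membership in each $U_k$ depends only on the order on $Q_\rho$. By induction, whether $g$ is a $k$-marker depends only on the order on $g0+Q_{\rho+(k-1)R}$. So (4) holds with $D=\rho+MR$.
\end{proof}

A \emph{symbol system of range $R$} assigns to each $\xi\in X$ and each box $B$ of radius $R$ a linear preorder on $B\times[d]$, subject to the following conditions.
\begin{enumerate}
\item[(S1)] For fixed $\xi$, the comparison of $(u,i)$ with $(v,j)$ is the same in all boxes containing $u$ and $v$.
\item[(S2)] For $g\in\Gamma$, the comparison of $(gu,i)$ with $(gv,j)$ under $g\xi$ is that of $(u,i)$ with $(v,j)$ under $\xi$.
\item[(S3)] If $u,v\in B$ are distinct, then $(u,i)$ and $(v,i)$ are inequivalent for some $i$.
\end{enumerate}
The equivalence classes of the preorder are the \emph{symbols} of $B$, and the class of $(u,i)$ is the \emph{$i$-th symbol of $u$}. The \emph{size} of the system is the largest number of symbols in a box. The system is \emph{local} if, for some $D'$, the preorder for $v+Q_R$ depends only on the restriction of $\xi$ to $v+Q_{D'}$.

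\begin{proposition}\label{prop:symbols}
There is an integer $C=C(d,P)$ such that for every $R\geq1$ there is a local symbol system of range $R$ and size at most $CR^e$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:marker} and fix $\xi$. Let $L(u)$ be the layer of $\St_\xi(u)$ that contains $u$, and let $f(u)$ be its frame. Associate with $(u,i)$ the quadruple
$$ \bigl(\tau_\xi(u),\ L(u),\ i,\ \langle u,f(u)e_i\rangle\bigr). $$
On a box of radius $R$, compare these quadruples lexicographically. This makes sense by Lemma~\ref{lem:marker}(1): two vertices of the box with the same tag have the same stack, and that stack orders their layers. Condition (S1) holds by construction, and locality follows from Lemma~\ref{lem:marker}(4).

For (S2), note that by Lemma~\ref{lem:marker}(3) an element $g\in\Gamma$ preserves the comparisons of the first three entries. The fourth entry becomes
$$ \langle gu,\bar gf(u)e_i\rangle=\langle u,f(u)e_i\rangle+\langle g0,\bar gf(u)e_i\rangle. $$
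If two quadruples from the box agree in their first three entries, they have the same frame and the same $i$. Their fourth entries therefore change by the same amount.

For (S3), suppose that $u$ and $v$ have the same quadruples for all $i$. Then $f(u)=f(v)$, and $u-v$ is orthogonal to the basis $f(u)e_1,\dots,f(u)e_d$. Hence $u=v$.

In a box of radius $R$ there are at most $4^d$ tags, and at most $C_1R^{d-\kappa}$ layers for each tag by Lemma~\ref{lem:count}. Once the first three entries are fixed, the fourth takes at most $2R+1$ values. The size is thus at most $4^dC_1R^{d-\kappa}\cdot d(2R+1)\leq CR^e$.
\end{proof}

The radius $D'$ may grow very fast with $R$. This does no harm, since $R$ will be fixed. What matters is that $C$ does not depend on $R$.

\subsection{Simulating a fast algorithm}
We first remove the randomness by a union bound, as in \cite{CKP}. The Ramsey step that follows is that of \cite{NS,CP,GRB}, with symbols in place of identifiers or hyperplanes.

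\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the LCL have radius $r$, and let $\mathcal A$ solve it in $T(n)=o((\log^*n)^{1/e})$ rounds. We may regard $\mathcal A$ as randomized and assume $|\Omega|\geq2$. For a large $n_0=s_0^d$, to be fixed below, put
$$ T=T(n_0),\qquad R=T+r,\qquad m=CR^e,\qquad N=\lfloor\log_2n_0\rfloor, $$
and
$$ K=|\Omega|^{(m^d|\Sigma||P|)^{(2T+1)^d}}. $$
As $n_0\to\infty$, we have $m+\log^*K=o(\log^*n_0)$, while $\log^*N=\log^*n_0-O(1)$. So we can fix $n_0$ such that
\begin{equation}\label{eq:choice}
\begin{gathered}
\log^*N\geq c_0(m+\log^*K),\qquad 2R+1\leq s_0,\\
\bigl(N^d|\Sigma||P|\bigr)^{(2R+1)^d}<n_0.
\end{gathered}
\end{equation}
From now on all these numbers are constants. We identify $[N]^d$ with a subset of $[n_0]$.

\medskip
\emph{A deterministic rule.} A \emph{labeled box} is the box $Q_R$ equipped with frames, inputs, and distinct identifiers from $[N]^d$. Give each element of $[N]^d$ an independent random string, and let a vertex use the string of its identifier. Running $\mathcal A$ with parameter $n_0$ on a labeled box then determines the outputs on $Q_r$.

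Every labeled box is part of an instance with $n_0$ vertices, and the strings at its vertices are independent. So these outputs are incorrect at the center with probability at most $1/n_0$. By \eqref{eq:choice} there are fewer than $n_0$ labeled boxes, and hence some choice of strings works for all of them. Fix such a choice. We obtain a deterministic function $A$ on views of radius $T$ with distinct identifiers from $[N]^d$, whose outputs are correct at the center of every labeled box.

\medskip
\emph{The Ramsey step.} A \emph{pattern} is a function $Q_T\to[m]^d\times\Sigma\times P$ whose first component is injective. Given $a_1<\dots<a_m$ in $[N]$, a pattern becomes a view when each tuple $(j_1,\dots,j_d)$ is replaced by the identifier $(a_{j_1},\dots,a_{j_d})$. Extend $A$ arbitrarily to any such function on which it is not yet defined. Color the set $\{a_1,\dots,a_m\}$ by the map that sends each pattern to the value of $A$ on the resulting view.

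There are at most $K$ colors. By Theorem~\ref{thm:ramsey}, there is $Y\subseteq[N]$ of size $2m$ all of whose $m$-element subsets have the same color. This color is a map $F$ from patterns to $\Omega$.

\medskip
\emph{The new algorithm on $\Z^d$.} Fix a local symbol system of range $R$ and size at most $m$, using Proposition~\ref{prop:symbols}. Suppose that $\Z^d$ is equipped with frames, inputs, and a linear order $\xi$.

For a vertex $u$, number the symbols of the vertices of $u+Q_T$ increasingly by $1,\dots,m_u$, where $m_u\leq m$. The \emph{pattern of $u$} sends $x\in Q_T$ to the numbers of the $d$ symbols of $u+p_ux$, together with $\operatorname{in}(u+p_ux)$ and $p_u^{-1}p_{u+p_ux}$. It is a pattern by (S3). Let $u$ output the value of $F$ on its pattern.

We check that this output is correct at an arbitrary vertex $v$. The box $v+Q_R$ has at most $m$ symbols. Map them increasingly into the $m$ smallest elements of $Y$, and give each vertex of the box the identifier formed by the images of its $d$ symbols. These identifiers are distinct by (S3).

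Let $u\in v+Q_r$, so that $u+Q_T\subseteq v+Q_R$. By (S1), the symbols that $u$ numbered $1,\dots,m_u$ have images $a_1<\dots<a_{m_u}$. Append $m-m_u$ elements from the upper half of $Y$. The resulting set has color $F$, so the output of $u$ equals the value of $A$ on its view with the new identifiers. Thus our outputs agree with those of $A$ throughout $v+Q_r$, and they are correct at $v$.

\medskip
\emph{Passing to the torus.} By locality, the output of $u$ depends only on the data in $u+Q_{D'}$, for a constant $D'\geq R$. By (S2), applied to the map $x\mapsto u+p_ux$, the vertex $u$ can carry out the computation in its own coordinates. On a torus of side $s>2(D'+r)$, let each vertex do so, ordering the vertices in its view by their identifiers.

Every box of radius $D'+r$ in this torus has distinct identifiers. Its order, frames and inputs therefore extend to $\Z^d$, and the preceding argument shows that the output is correct at its center. On a smaller torus, each vertex sees the whole instance in a constant number of rounds. A solution exists because $\mathcal A$ succeeds with positive probability, and the vertices use the identifiers to select the same one. This is a deterministic $O(1)$-round algorithm.
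\end{proof}

\section{Reflections\label{sec:5}}
The proof above would give the full gap on unoriented planar grids if they had local symbol systems of size $O(R)$. We conclude by showing that they do not.

\begin{proposition}\label{prop:glide}
Let $d=2$, and suppose that $P$ contains the reflection $(x,y)\mapsto(-x,y)$. Then every symbol system of range $R\geq1$ has size at least $(2R+1)^2$.
\end{proposition}

\begin{proof}
Let $\xi$ order the points $(x,y)$ lexicographically by the pair $(y,(-1)^yx)$. It is preserved by
$$ a(x,y)=(x+1,y)\qquad\text{and}\qquad b(x,y)=(-x,y+1). $$
By (S2), these maps preserve all comparisons of symbols under $\xi$.

By (S3), there is an $i$ such that the $i$-th symbols of $(0,0)$ and $(1,0)$ differ. Write $[x,y]$ for the $i$-th symbol of $(x,y)$. After reversing all comparisons if necessary, we have $[0,0]<[1,0]$. Invariance under $a$ and $b$ shows that $[x,0]$ is strictly increasing in $x$ and $[x,1]$ is strictly decreasing in $x$.

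By invariance under $a$, the comparison of $[x,0]$ with $[x,1]$ does not depend on $x$. It cannot be equality, since then $[1,0]>[0,0]=[0,1]>[1,1]$. If it is $<$, take $x=R$. Then, for $|x|\leq R$, every symbol $[x,0]$ is smaller than every symbol $[x,1]$. If it is $>$, taking $x=-R$ gives the reverse conclusion.

Applying powers of $b$, we see that any two consecutive rows of $Q_R$ are separated in this same direction. The symbols within each row are distinct, so the $(2R+1)^2$ symbols $[x,y]$ in $Q_R$ are all distinct.
\end{proof}

This proposition limits only the method. It does not produce an LCL of intermediate complexity, and we do not know whether one exists on completely unoriented grids.

\begin{thebibliography}{99}

\bibitem{BHKLOS} A. Balliu, J. Hirvonen, J. H. Korhonen, T. Lempi\"ainen, D. Olivetti and J. Suomela, \emph{New classes of distributed time complexity}, Proceedings of STOC 2018.

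\bibitem{Ba} A. Bartels, \emph{Coarse flow spaces for relatively hyperbolic groups}, Compos. Math. 153 (2017), 745--779.

\bibitem{Grids} S. Brandt, J. Hirvonen, J. H. Korhonen, T. Lempi\"ainen, P. R. J. \"Osterg{\aa}rd, C. Purcell, J. Rybicki, J. Suomela and P. Uzna\'nski, \emph{LCL problems on grids}, Proceedings of PODC 2017; arXiv:1702.05456.

\bibitem{CKP} Y.-J. Chang, T. Kopelowitz and S. Pettie, \emph{An exponential separation between randomized and deterministic complexity in the LOCAL model}, SIAM J. Comput. 48 (2019), 122--143.

\bibitem{CP} Y.-J. Chang and S. Pettie, \emph{A time hierarchy theorem for the LOCAL model}, SIAM J. Comput. 48 (2019), 33--69.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) 2 (1952), 417--439.

\bibitem{GJ} S. Gao and S. Jackson, \emph{Countable abelian group actions and hyperfinite equivalence relations}, Invent. Math. 201 (2015), 309--383.

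\bibitem{GR} J. Greb\'ik and V. Rozho\v{n}, \emph{Local problems on grids from the perspective of distributed algorithms, finitary factors, and descriptive combinatorics}, Adv. Math. 431 (2023); arXiv:2103.08394.

\bibitem{GRB} C. Grunau, V. Rozho\v{n} and S. Brandt, \emph{The landscape of distributed complexities on trees and beyond}, Proceedings of PODC 2022; arXiv:2202.04724.

\bibitem{Kr} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982), 195--202.

\bibitem{Li} N. Linial, \emph{Locality in distributed graph algorithms}, SIAM J. Comput. 21 (1992), 193--201.

\bibitem{Mo} D. W. Morris, \emph{Amenable groups that act on the line}, Algebr. Geom. Topol. 6 (2006), 2509--2518.

\bibitem{NS} M. Naor and L. Stockmeyer, \emph{What can be computed locally?}, SIAM J. Comput. 24 (1995), 1259--1277.

\end{thebibliography}

\end{document}
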